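\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\na}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ioo}{\int_0^T\!\!\int}

\title{Global weak solutions to the compressible quantum Navier-Stokes equations by a single Galerkin approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of L\"u-Zhang-Zhong [arXiv:1906.03971] on global weak solutions to the compressible quantum Navier-Stokes equations on the three dimensional torus. With damping terms, the solution is the limit of one Galerkin scheme in which nothing is added to the equations: the continuity equation is solved exactly, and the effective velocity $u+\mu\na\log\rho$ is kept in a finite dimensional space. When $\mu$ is chosen according to the size of the damping, a single entropy inequality yields all the estimates, with the required dependence on the coefficients. The damping is then removed by a logarithmic cut-off of the density, with neither a Mellet-Vasseur inequality nor a renormalization of the velocity. The proof applies to every adiabatic exponent $\ga>1$ and to all positive viscosity and dispersive coefficients.
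\end{abstract}

Keywords: quantum Navier-Stokes equations; global weak solutions; Galerkin method; effective velocity; vacuum.

Math Subject Classification: 35Q35; 76N10

\section{Introduction}

We consider the quantum Navier-Stokes (QNS) equations
\begin{equation}\label{qns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)-2\nu\div(\rho\D u)+\na\rho^\ga
-2\ka^2\rho\na\Big(\dfrac{\Delta\sqrt\rho}{\sqrt\rho}\Big)+r_0u+r_1\rho|u|^2u=0
\end{cases}
\end{equation}
for a density $\rho$ and a velocity $u$ on $\Omega=\mathbb T^3$, where $\D u=\frac12(\na u+(\na u)^{\rm tr})$. The parameters are the adiabatic exponent $\ga>1$, the viscosity $\nu>0$, the dispersive coefficient $\ka>0$, and the damping coefficients $r_0,r_1\ge0$. We prescribe
\begin{equation}\label{ic}
\rho(x,0)=\rho_0(x),\qquad \rho u(x,0)=m_0(x).
\end{equation}

The existence theory for \eqref{qns} rests on the energy and on the Bresch-Desjardins (BD) entropy \cite{BD,BDL}. They come from testing the momentum equation with $u$ and with $\na\log\rho$, and the main difficulty is to find approximate solutions for which both estimates survive. J\"ungel \cite{J} applied a regularized Galerkin method to the effective velocity $u+\nu\na\log\rho$. For $\ka>\nu$ and $\ga>3$ he obtained solutions of the undamped system in a weaker sense, with test functions of the form $\rho\phi$; see Dong \cite{Do} and Jiang \cite{Ji} for $\ka\le\nu$. Gisclon and Lacroix-Violet \cite{GL} combined his scheme with a cold pressure, and remarked that drag terms could play the same role.

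For $r_0,r_1>0$, Vasseur-Yu \cite{VY1} constructed weak solutions by a Galerkin method with four further regularizations, which keep the density positive and make $\na\log\rho$ an admissible test function. The recent work of J\"ungel-Philipp \cite{JP} on general Korteweg terms follows the same route. For $r_0=r_1=0$ one must also deal with concentrations in $\rho u\otimes u$. Antonelli-Spirito \cite{AS1} did so, for a range of $\ka/\nu$, through the inequality of Mellet-Vasseur \cite{MV}. Lacroix-Violet and Vasseur \cite{LV} did so for all $\ka$ by renormalizing the solutions of \cite{VY1} in the velocity variable, building on \cite{VY2}. Large strong solutions with positive density have lately been obtained for the undamped system with $\ka=\nu$; see \cite{HMZ,GHL}.

L\"u-Zhang-Zhong \cite{LZZ} treated both cases for $1<\ga<3$ and $11\ka\le\nu$. Their solutions of the damped system satisfy $\sqrt\rho u\in L^2(0,T;H^1)$, together with estimates that are explicit in $\ka,r_0,r_1$. Their proof adapts the quasilinear parabolic regularization of Li-Xin \cite{LX}, and requires a De Giorgi iteration and a bootstrap in the parabolic $L^p$ theory. The purpose of this paper is to prove their theorems without regularizing the equations.

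We first fix the notation. We write $\int\cdot\,dx=\int_\Omega\cdot\,dx$, $Q_T=\Omega\times(0,T)$, $L^p=L^p(\Omega)$, $H^k=H^k(\Omega)$ and $L^p_TX=L^p(0,T;X)$. Suprema in time are essential suprema. Our conventions are $(\na u)_{ij}=\partial_ju_i$, $(a\otimes b)_{ij}=a_ib_j$ and $(\div A)_i=\sum_j\partial_jA_{ij}$. To a pair $(\rho,u)$ we associate
\begin{equation}\label{not}
\begin{gathered}
v=\sqrt\rho,\qquad \La=vu,\qquad m=v\La,\qquad f=\na\rho^\ga+r_0u+r_1\rho|u|^2u,\\
G=\na\La-u\otimes\na v,\qquad H=2\na^2v-8\na\rho^{1/4}\otimes\na\rho^{1/4},\qquad S=\nu(G+G^{\rm tr})+\ka^2H.
\end{gathered}
\end{equation}
If $(\rho,u)$ is smooth and $\rho>0$, then $G=\sqrt\rho\na u$ and $H=\sqrt\rho\na^2\log\rho$. In general, \eqref{not} gives these two expressions their meaning. Note that
\begin{equation}\label{bohm}
vH=2v\na^2v-2\na v\otimes\na v=\na^2\rho-4\na v\otimes\na v,\qquad
\div(vH)=2\na(v\Delta v)-4\Delta v\na v,
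\end{equation}
and that the last expression equals $2\rho\na(\Delta v/v)$ for smooth $v>0$.

The initial data are assumed to satisfy
\begin{equation}\label{data}
\begin{cases}
0\le\rho_0\in L^\ga,\quad\rho_0\not\equiv0,\quad\na\sqrt{\rho_0}\in L^2,\\
m_0\in L^1,\quad m_0=0\text{ a.e. on }\{\rho_0=0\},\quad |m_0|^2/\rho_0\in L^1,\\
\log\min\{1,\rho_0\}\in L^1\quad\text{if }r_0>0.
\end{cases}
\end{equation}
We put $v_0=\sqrt{\rho_0}$ and $\La_0=m_0/v_0$, with $\La_0=0$ where $v_0=0$. The following notion of solution is that of \cite{LZZ}.

\begin{definition}\label{def}
Let $r_0,r_1>0$. A pair $(\rho,u)$ is a global weak solution to \eqref{qns}--\eqref{ic} if, for every $T>0$,
\begin{equation}\label{reg}
\begin{cases}
0\le\rho\in L^\infty_TL^\ga,\quad\na\rho^{\ga/2}\in L^2(Q_T),\quad\na v,\ \La\in L^\infty_TL^2,\\
u,\ \na\La,\ G,\ \na^2v,\ H\in L^2(Q_T),\quad\rho^{1/4}u\in L^4(Q_T),
\end{cases}
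\end{equation}
the continuity equation
\begin{equation}\label{mass}
\rho_t+\div m=0,\qquad\rho(\cdot,0)=\rho_0
\end{equation}
holds in the sense of distributions, and every smooth vector field $\phi$ on $\Omega\times[0,T]$ with $\phi(\cdot,T)=0$ satisfies
\begin{equation}\label{mom}
\begin{aligned}
&\int m_0\cdot\phi(x,0)dx+\ioo\big(m\cdot\phi_t+\La\otimes\La:\na\phi+\rho^\ga\div\phi-\nu v(G+G^{\rm tr}):\na\phi\big)dxdt\\
&=\ioo\big(r_0u\cdot\phi+r_1\rho|u|^2u\cdot\phi+4\ka^2\Delta v\na v\cdot\phi+2\ka^2v\Delta v\div\phi\big)dxdt.
\end{aligned}
\end{equation}
\end{definition}

By \eqref{bohm} and \eqref{reg}, the identity \eqref{mom} is equivalent to
\begin{equation}\label{weak}
\int m_0\cdot\phi(x,0)dx+\ioo\big(m\cdot\phi_t+(\La\otimes\La-vS):\na\phi-f\cdot\phi\big)dxdt=0.
\end{equation}

The main theorem concerns the damped system.

\begin{theorem}\label{th1}
Let $\ga>1$, $\nu,r_0,r_1>0$ and $0<\ka\le\bar\ka$. Assume \eqref{data}, and set
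\[
K=\int\Big(|\La_0|^2+\rho_0^\ga+|\na v_0|^2+\min\{r_0,1\}(\rho_0-\log\rho_0)\Big)dx.
\]
Then \eqref{qns}--\eqref{ic} has a global weak solution such that, for every $T>0$,
\begin{gather}
\sup_{0\le t\le T}\int\big(\rho|u|^2+\rho^\ga\big)dx+\ioo\big(r_0|u|^2+r_1\rho|u|^4\big)dxdt\le CK,\label{e1}\\
\sup_{0\le t\le T}\int|\na\sqrt\rho|^2dx+\ioo\big(|G|^2+|\na\rho^{\ga/2}|^2\big)dxdt\le CK(1+r_0+r_1),\label{e2}\\
\ka^2\ioo\big(|\na\rho^{1/4}|^4+|\na^2\sqrt\rho|^2\big)dxdt+r_1\ka\ioo|\na(\sqrt\rho u)|^2dxdt\le CK(1+r_0+r_1),\label{e3}
\end{gather}
where $C$ depends only on $\ga$, $\nu$ and $\bar\ka$.
\end{theorem}

\begin{remark}
Since $\min\{r_0,1\}\le1$, the number $K$ is bounded in terms of the initial data alone. Thus \cite[Theorem 1.1]{LZZ}, with its constants independent of $\ka,r_0,r_1$, is the case $\ga<3$, $\bar\ka=\nu/11$.
\end{remark}

The undamped case follows from it.

\begin{theorem}\label{th2}
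Let $\ga>1$, $\nu,\ka>0$ and $r_0=r_1=0$, and assume \eqref{data}. Then there is a pair $(\rho,u)$ which, for every $T>0$, satisfies \eqref{reg}$_1$, \eqref{mass} and
\begin{equation}\label{mom2}
\begin{aligned}
&\int m_0\cdot\phi(x,0)dx+\ioo\big(m\cdot\phi_t+\La\otimes\La:\na\phi+\rho^\ga\div\phi\big)dxdt\\
&+\nu\ioo\Big(2(\La\otimes\na v+\na v\otimes\La):\na\phi+m\cdot(\Delta\phi+\na\div\phi)\Big)dxdt\\
&+\ka^2\ioo\big(4\na v\otimes\na v:\na\phi+2v\na v\cdot\na\div\phi\big)dxdt=0
\end{aligned}
\end{equation}
for all $\phi$ as in Definition \ref{def}.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{LZZ} without the hypotheses $\ga<3$, $11\ka\le\nu$ and $\La_0\in L^{2+\eta}$. In the arXiv version of that theorem, the terms containing $\La\otimes\na v$, $\na v\otimes\La$ and $\na v\otimes\na v$ are misprinted with minus signs. The signs in \eqref{mom2} are those obtained from \eqref{mom} by integration by parts.
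\end{remark}

\begin{remark}
Existence for all $\ga>1$ and $\ka>0$ is already contained in \cite{VY1,LV}. Our contribution is the proof.
\end{remark}

Let us describe the argument and its sources. Following J\"ungel \cite{J}, we discretize an effective velocity $w=u+\mu\na\log\rho$ instead of $u$, so that the exact continuity equation becomes parabolic. Testing the momentum equation with $w$ is then allowed, and the evolution of $\int|\na\sqrt\rho|^2dx$ follows from the continuity equation alone. These two identities control a convex combination of the energy and the BD entropy, which is the $\ka$-entropy of Bresch-Desjardins-Zatorska \cite{BDZ} with the capillary energy included. The schemes of \cite{J,GL,BDZ}, our closest precedents, all contain artificial terms that must be removed in further limits. Three observations lead to a shorter proof.

First, no artificial term is needed, because a nonzero trigonometric polynomial cannot vanish on a set of positive measure. This makes the Galerkin solutions global.

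Second, we take $\mu$ of order $(1+r_0+r_1)^{-1}$. In \cite{J,GL} one has $\mu=\nu$, and in \cite{AS1,LZZ} the value of $\mu$ is chosen to cancel the third order term. With our choice the error produced by the cubic damping is absorbed by the dissipation. Moreover, the quantities in \eqref{e1} enter the entropy inequality with weight of order one, while the BD quantities enter with weight $\mu$. This produces exactly the factor $1+r_0+r_1$ in \eqref{e2}--\eqref{e3}, so a separate energy inequality is never needed.

Third, the damping can be removed by testing with $\chi(\sqrt\rho)\phi$ alone. Test functions depending on the density go back to \cite{BDL,J}, and density cut-offs are used in \cite{VY2,LV,AS2,JP} together with a truncation of the velocity. The error made by the cut-off is at most $C\sup_s|s\chi'(s)|$. For the classical logarithmic cut-off this is small, and the velocity need not be truncated.

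Section 2 constructs the approximate solutions and estimates them. Section 3 contains one compactness lemma, which serves for both limits. Theorems \ref{th1} and \ref{th2} are proved in Sections 4 and 5.

\section{A priori estimates}

In this section the hypotheses of Theorem \ref{th1} are in force, and $C$ depends only on $\ga,\nu,\bar\ka$. Set
\[
\mu=\frac{\min\{\nu,1\}}{11(1+r_0+r_1)},\qquad\lambda=\ka^2+\mu(2\nu-\mu),
\]
so that
\begin{equation}\label{par}
11\mu\le\nu,\qquad11\mu r_1\le1,\qquad\mu r_0\le\min\{r_0,1\},\qquad\mu^2\le\nu\mu\le\lambda\le C.
\end{equation}
Let $X_N$ be the space of $\mathbb R^3$-valued trigonometric polynomials of degree at most $N$, and let $\Pi_N$ be the orthogonal projection of $L^2$ onto $X_N$. With $z=\na\log\rho$, the approximate system is
\begin{equation}\label{app}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
\Pi_N\big[(\rho u)_t+\div(\rho u\otimes u)-\div\big(2\nu\rho\D u+\ka^2\rho\na z\big)+f\big]=0,\\
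w\triangleq u+\mu z\in X_N.
\end{cases}
\end{equation}
The function $v_{0N}=e^{\Delta/N}v_0$ is smooth and strictly positive, and it tends to $v_0$ in $H^1$. We impose
\begin{equation}\label{appic}
\rho(0)=v_{0N}^2,\qquad\Pi_N(\rho u)(0)=\Pi_N(v_{0N}\La_0).
\end{equation}
The second condition says that $v_{0N}w(0)$ is the orthogonal projection of $\La_0+2\mu\na v_{0N}$ onto $v_{0N}X_N$. It therefore determines $w(0)$, and
\begin{equation}\label{w0}
\|v_{0N}w(0)\|_{L^2}\le\|\La_0\|_{L^2}+2\mu\|\na v_{0N}\|_{L^2}.
\end{equation}
We call a solution \emph{regular} if $\rho>0$ and if $\rho,w$ are $C^1$ in time with values in $C^k(\Omega)$ for every $k$.

We begin with an elementary inequality which controls both the cubic damping and the quantum term. Its consequence \eqref{jun} is known from \cite{J}; see also \cite[Lemma 2.1]{VY1}.

\begin{lemma}\label{l1}
For a smooth function $\rho>0$ and a smooth vector field $b$ on $\Omega$,
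\begin{equation}\label{cubic}
\Big|\int|b|^2b\cdot\na\rho\,dx\Big|^2\le11\int\rho|b|^4dx\int\rho|\D b|^2dx.
\end{equation}
In particular,
\begin{equation}\label{jun}
\int\big(\rho|z|^4+|\na\rho^{1/4}|^4+|\na^2\sqrt\rho|^2\big)dx\le C\int\rho|\na z|^2dx.
\end{equation}
\end{lemma}

\begin{proof}
We have $\div(|b|^2b)=(|b|^2\mathbb I+2b\otimes b):\D b$, and the matrix in parentheses has norm $\sqrt{11}|b|^2$. Integration by parts and the Cauchy-Schwarz inequality give \eqref{cubic}. For $b=z$ this yields $\int\rho|z|^4dx\le11\int\rho|\na z|^2dx$. Now \eqref{jun} follows from $\na\rho^{1/4}=\frac14\rho^{1/4}z$ and $\na^2\sqrt\rho=\sqrt\rho(\frac12\na z+\frac14z\otimes z)$.
\end{proof}

All our bounds come from the nonnegative functional
\[
E(t)=\int\Big(\frac12\rho|w|^2+\frac\lambda2\rho|z|^2+\frac{\rho^\ga}{\ga-1}+\mu r_0(\rho-\log\rho)\Big)dx.
\]

\begin{lemma}\label{l2}
A regular solution of \eqref{app}--\eqref{appic} satisfies $E(0)\le CK$ and
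\begin{equation}\label{ent}
E'+\int\Big(\nu\rho|\D u|^2+r_0|u|^2+\frac{r_1}2\rho|u|^4\Big)dx
+\mu\int\Big(\rho|\na u|^2+\ka^2\rho|\na z|^2+\frac4\ga|\na\rho^{\ga/2}|^2\Big)dx\le0.
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality, replacing $v_0$ with $v_{0N}$ does not increase the integrals of $|\na v_0|^2$, $v_0^{2\ga}$ and $v_0^2-2\log v_0$. Together with \eqref{par} and \eqref{w0}, this gives $E(0)\le CK$.

The gradient of \eqref{app}$_1$ is the pointwise identity
\begin{equation}\label{zeq}
(\rho z)_t+\div(\rho z\otimes u)+\div\big(\rho(\na u)^{\rm tr}\big)=0.
\end{equation}
Multiply it by $z$ and integrate. By \eqref{app}$_1$ and the symmetry of $\na z$,
\begin{equation}\label{zid}
\frac12\frac d{dt}\int\rho|z|^2dx=\int\rho\,\D u:\na z\,dx.
\end{equation}
Next, apply $\mu\Pi_N$ to \eqref{zeq} and add the result to \eqref{app}$_2$. Since $(\na u)^{\rm tr}=2\D u-\na u$, we get
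\begin{equation}\label{weq}
\Pi_N\Big[\rho w_t+\rho u\cdot\na w-\div\Big(\rho\big(2(\nu-\mu)\D u+\mu\na u+\ka^2\na z\big)\Big)+f\Big]=0.
\end{equation}
We test \eqref{weq} with $w\in X_N$. As $\na w=\na u+\mu\na z$,
\[
\big(2(\nu-\mu)\D u+\mu\na u+\ka^2\na z\big):\na w
=2(\nu-\mu)|\D u|^2+\mu|\na u|^2+\mu\ka^2|\na z|^2+\lambda\,\D u:\na z.
\]
Using \eqref{zid} for the last term, we obtain
\begin{equation}\label{wid}
\frac12\frac d{dt}\int\rho\big(|w|^2+\lambda|z|^2\big)dx
+\int\rho\big(2(\nu-\mu)|\D u|^2+\mu|\na u|^2+\mu\ka^2|\na z|^2\big)dx+\int f\cdot w\,dx=0.
\end{equation}

It remains to treat the three terms of $f$. By \eqref{app}$_1$, the mass is conserved and $(\log\rho)_t+u\cdot z+\div u=0$. Hence
\[
r_0\int u\cdot w\,dx=r_0\int|u|^2dx+\mu r_0\frac d{dt}\int(\rho-\log\rho)dx.
\]
The same equation gives
\[
\int\na\rho^\ga\cdot w\,dx=\frac d{dt}\int\frac{\rho^\ga}{\ga-1}dx+\frac{4\mu}\ga\int|\na\rho^{\ga/2}|^2dx.
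\]
Finally, \eqref{cubic} with $b=u$ and Young's inequality show that
\[
\begin{aligned}
r_1\int\rho|u|^2u\cdot w\,dx&=r_1\int\rho|u|^4dx+\mu r_1\int|u|^2u\cdot\na\rho\,dx\\
&\ge\frac{r_1}2\int\rho|u|^4dx-\frac{11}2\mu^2r_1\int\rho|\D u|^2dx.
\end{aligned}
\]
By \eqref{par}, $2(\nu-\mu)-\frac{11}2\mu^2r_1\ge2\nu-\frac52\mu\ge\nu$. Thus \eqref{wid} implies \eqref{ent}.
\end{proof}

\begin{lemma}\label{l3}
A regular solution of \eqref{app}--\eqref{appic} on $[0,T]$ satisfies \eqref{e1}--\eqref{e3} and
\begin{equation}\label{log}
\sup_{0\le t\le T}\int(\rho-\log\rho)dx\le\frac{CK}{\mu r_0}.
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{ent} in time. By \eqref{par} and the definition of $\mu$,
\[
|u|^2\le2|w|^2+2\lambda|z|^2,\qquad\lambda^{-1}+\mu^{-1}\le C(1+r_0+r_1).
\]
Since $\rho|z|^2=4|\na v|^2$ and $G=v\na u$, we obtain \eqref{e1}, \eqref{e2} and \eqref{log}. By \eqref{jun} we also obtain the bound for the first integral in \eqref{e3}.

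For the second one, we use Korn's identity $2\|\D\La\|_{L^2}^2=\|\na\La\|_{L^2}^2+\|\div\La\|_{L^2}^2$ on the torus and the pointwise bound $|\D\La|\le v|\D u|+\frac12v|u||z|$. They give
\[
\begin{aligned}
r_1\ka\ioo|\na\La|^2dxdt&\le r_1\ka\ioo\big(4\rho|\D u|^2+\rho|u|^2|z|^2\big)dxdt\\
&\le r_1\ioo\big(4\bar\ka\rho|\D u|^2+r_1\rho|u|^4\big)dxdt+\ka^2\ioo\rho|z|^4dxdt.
\end{aligned}
\]
By \eqref{ent} and \eqref{jun}, the right-hand side is at most $CK(r_1+\mu^{-1})$. This completes the proof of \eqref{e3}.
\end{proof}

\begin{lemma}\label{l4}
For every $N\ge1$, the problem \eqref{app}--\eqref{appic} has a regular solution on $[0,\infty)$.
\end{lemma}

\begin{proof}
In the unknowns $(\rho,w)$, the system consists of
\begin{equation}\label{heat}
\rho_t+\div(\rho w)=\mu\Delta\rho
\end{equation}
and \eqref{weq}, where $u=w-\mu\na\log\rho$. Let $\tau\le\tau_0$, and let $w$ range over the ball of radius $M$ in $C([0,\tau];X_N)$. All spatial derivatives of $w$ are then bounded, and the linear equation \eqref{heat} has a unique solution with the given smooth positive initial value. The maximum principle bounds $\rho$ and $1/\rho$. For every $k$, the $H^k$ energy estimates show that $w\mapsto\rho$ is bounded and Lipschitz with values in $C([0,\tau];H^k)$. For fixed $N,M,\tau_0$, these bounds are uniform in $\tau$.

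Equation \eqref{weq} has the form $A_\rho w_t=F(\rho,w)$, where $A_\rho\xi=\Pi_N(\rho\xi)$ defines a symmetric operator on $X_N$ with $A_\rho\ge\min\rho$. The map $(\rho,w)\mapsto A_\rho^{-1}F(\rho,w)$ is bounded and Lipschitz on subsets of $C^3(\Omega)\times X_N$ where $\|\rho\|_{C^3}+\|1/\rho\|_{L^\infty}+\|w\|_{L^2}$ is bounded. Therefore
\[
w\longmapsto w(0)+\int_0^tA_\rho^{-1}F(\rho,w)\,ds,
\]
with $w(0)$ given by \eqref{appic}, is a contraction of the ball if $M>\|w(0)\|_{L^2}$ and $\tau$ is small. We obtain a regular solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $w$ is unbounded, since otherwise the same bounds would let us extend the solution to $t=T_*$ and restart there.

By Lemma \ref{l2}, $\int\rho|w|^2dx$ and $\int\rho^\ga dx$ are bounded on $[0,T_*)$. To conclude that $T_*=\infty$, it is thus enough to find $c>0$ such that
\[
\int\rho(x,t)|\xi|^2dx\ge c\|\xi\|_{L^2}^2\qquad\text{for all }t<T_*,\ \xi\in X_N.
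\]
If there were no such $c$, we could find times $t_j$ and unit vectors $\xi_j\in X_N$ with $\int\rho(x,t_j)|\xi_j|^2dx\to0$. Along a subsequence, $\xi_j\to\xi\neq0$ uniformly and $\rho(\cdot,t_j)\rightharpoonup\bar\rho\ge0$ in $L^\ga$. Then $\int\bar\rho|\xi|^2dx=0$, while $\int\bar\rho\,dx=\int v_{0N}^2dx>0$. This is impossible, because the zero set of a nonzero trigonometric polynomial has measure zero.
\end{proof}

\section{Compactness results}

From now on, ``bounded'' means bounded uniformly in the index of the sequence. We use three standard facts.
\begin{itemize}
\item[(i)] The space $L^\infty_TL^2\cap L^2_TH^1$ embeds continuously in $L^{10/3}(Q_T)$.
\item[(ii)] A sequence which is bounded in $L^p(Q_T)$, $1<p<\infty$, and converges a.e., converges to the same limit weakly in $L^p(Q_T)$ and strongly in $L^q(Q_T)$ for $q<p$.
\item[(iii)] (Aubin-Lions lemma, \cite[Corollary 4]{Si}.) Let $X\subset B\subset Y$ be Banach spaces, the first embedding being compact. A bounded sequence in $L^p_TX$ whose time derivatives are bounded in $L^2_TY$ is relatively compact in $L^p_TB$ if $p<\infty$, and in $C([0,T];B)$ if $p=\infty$.
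\end{itemize}

The next lemma follows the usual lines \cite{BDL,MV,J}. No velocity appears in it. Given a triple $(v,\La,G)$, we set $\rho=v^2$ and define $m$, $H$, $S$ by \eqref{not}.

\begin{lemma}\label{comp}
Let $(v_n,\La_n,G_n)$, with $v_n\ge0$, be a sequence for which
\begin{equation}\label{bds}
\|v_n\|_{L^\infty_TH^1\cap L^2_TH^2}+\|\na v_n^{1/2}\|_{L^4(Q_T)}+\|v_n^\ga\|_{L^\infty_TL^2\cap L^2_TH^1}+\|\La_n\|_{L^\infty_TL^2}+\|G_n\|_{L^2(Q_T)}
\end{equation}
is bounded and
\begin{equation}\label{kin}
\partial_tv_n+\div\La_n=\tfrac12\tr G_n,\qquad\na m_n=v_nG_n+2\La_n\otimes\na v_n.
\end{equation}
Suppose also that, for some bounded sequence $f_n$ in $L^1(Q_T)$ and all $\xi\in X_n$,
\begin{equation}\label{modes}
\frac d{dt}\int m_n\cdot\xi\,dx=\int\big((\La_n\otimes\La_n-v_nS_n):\na\xi-f_n\cdot\xi\big)dx
\end{equation}
in the sense of distributions on $(0,T)$. Then there is a triple $(v,\La,G)$, for which the norms in \eqref{bds} are finite, such that along a subsequence
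\begin{gather}
v_n\to v\ \text{ in }C([0,T];L^2)\cap L^2_TH^1\text{ and a.e.},\qquad m_n\to m\ \text{ in }L^2(Q_T)\text{ and a.e.},\label{strong}\\
G_n\rightharpoonup G\ \text{ in }L^2(Q_T),\quad v_nS_n\rightharpoonup vS\ \text{ in }L^{3/2}(Q_T),\quad\na\rho_n^\ga\rightharpoonup\na\rho^\ga\ \text{ in }L^{5/4}(Q_T).\label{wk}
\end{gather}
Moreover, $\La=0$ on $\{v=0\}$ and
\begin{equation}\label{vG}
vG=\na m-2\La\otimes\na v.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{kin}, $\partial_tv_n$ is bounded in $L^2_TH^{-1}$, so (iii) gives the convergence of $v_n$. Next, $m_n=v_n\La_n$ is bounded in $L^\infty_TL^{3/2}$, and
\[
\|\na m_n\|_{L^2_TL^{3/2}}\le\|v_n\|_{L^\infty_TL^6}\|G_n\|_{L^2(Q_T)}+2\|\La_n\|_{L^\infty_TL^2}\|\na v_n\|_{L^2_TL^6}
\]
is bounded as well. Since $W^{1,3/2}(\Omega)$ embeds compactly in $L^2$, it follows that $\sup_n\|m_n-\Pi_Mm_n\|_{L^2(Q_T)}\to0$ as $M\to\infty$. For fixed $M$, \eqref{modes} and the bound for $S_n$ in $L^2(Q_T)$ show that $(\Pi_Mm_n)_{n\ge M}$ is bounded in $W^{1,1}(0,T;X_M)$, hence relatively compact in $L^2(Q_T)$. Therefore $(m_n)$ is relatively compact in $L^2(Q_T)$.

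Pass to a subsequence along which $G_n\rightharpoonup G$ in $L^2(Q_T)$ and $\La_n\rightharpoonup\bar\La$ weakly-$*$ in $L^\infty_TL^2$. Since $v_n$ and $\na v_n$ converge strongly, the limit of $m_n$ is $m=v\bar\La$, and $\na m=vG+2\bar\La\otimes\na v$. Both identities remain true for $\La\triangleq\bar\La1_{\{v>0\}}$, because $\na v=0$ a.e. on $\{v=0\}$. This proves \eqref{strong} and \eqref{vG}. The norms in \eqref{bds} are finite for the limit by weak lower semicontinuity.

By \eqref{bohm} and \eqref{strong}, $v_nS_n\to vS$ in the sense of distributions, and this sequence is bounded in $L^{3/2}(Q_T)$. By (i), $v_n^\ga$ is bounded in $L^{10/3}(Q_T)$. Hence $\rho_n^\ga\to\rho^\ga$ in $L^1(Q_T)$ by (ii), and $\na\rho_n^\ga=2v_n^\ga\na v_n^\ga$ is bounded in $L^{5/4}(Q_T)$. This gives \eqref{wk}.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Let $(\rho_N,u_N)$ be the solutions given by Lemma \ref{l4}, and fix $T>0$. Lemma \ref{l3} provides the bounds \eqref{bds}. With (i), it also shows that
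\begin{equation}\label{three}
u_N,\qquad\La_N,\qquad\rho_N|u_N|^3=\rho_N^{1/4}\big(\rho_N^{1/4}|u_N|\big)^3
\end{equation}
are bounded in $L^2(Q_T)$, $L^{10/3}(Q_T)$ and $L^{6/5}(Q_T)$, respectively. For the last one we used that $\rho_N^{1/4}$ is bounded in $L^\infty_TL^{12}$. In particular, $f_N$ is bounded in $L^1(Q_T)$. The identities \eqref{kin} follow from \eqref{app}$_1$ and the product rule, and \eqref{modes} is \eqref{app}$_2$. Thus Lemma \ref{comp} applies. By a diagonal argument, one subsequence serves for all $T$.

By \eqref{log} and Fatou's lemma, $\rho-\log\rho\in L^1(Q_T)$, so $\rho>0$ a.e. Set $u=m/\rho$, so that $\La=vu$. By \eqref{strong}, $u_N=m_N/\rho_N\to u$ a.e. The bounds for \eqref{three} and (ii) now give
\begin{equation}\label{conv}
u_N\rightharpoonup u\ \text{ and }\ \La_N\to\La\ \text{ in }L^2(Q_T),\qquad\rho_N|u_N|^2u_N\to\rho|u|^2u\ \text{ in }L^1(Q_T).
\end{equation}
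Since $\na v_N\to\na v$ in $L^2(Q_T)$, we may pass to the limit in $G_N=\na\La_N-u_N\otimes\na v_N$. Hence $G=\na\La-u\otimes\na v$, in agreement with \eqref{not}. The estimates \eqref{e1}--\eqref{e3} follow from Lemma \ref{l3} by Fatou's lemma and weak lower semicontinuity, and they imply \eqref{reg}.

The continuity equation \eqref{mass} follows from \eqref{app}$_1$, \eqref{appic} and \eqref{strong}. Let $\phi$ be as in Definition \ref{def}, and put $\phi_N=\Pi_N\phi$. By \eqref{app}$_2$ and \eqref{appic},
\[
\int v_{0N}\La_0\cdot\phi_N(x,0)dx+\ioo\big(m_N\cdot\partial_t\phi_N+(\La_N\otimes\La_N-v_NS_N):\na\phi_N-f_N\cdot\phi_N\big)dxdt=0.
\]
Here $\phi_N\to\phi$ in $C^1(\Omega\times[0,T])$ and $v_{0N}\La_0\to m_0$ in $L^1$. By \eqref{strong}, \eqref{wk} and \eqref{conv}, every term converges, and we obtain \eqref{weak}. This proves Theorem \ref{th1}. \hfill$\Box$

\section{Proof of Theorem \ref{th2}}

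We first localize the damped momentum equation in the density.

\begin{lemma}\label{cut}
Let $(\rho,u)$ be the solution constructed in Section 4, and let $\chi\in C^1([0,\infty))$ be constant for large arguments. Then, for all $\phi$ as in Definition \ref{def},
\begin{equation}\label{loc}
\begin{aligned}
&\int\chi(v_0)m_0\cdot\phi(x,0)dx+\ioo\chi(v)\big(m\cdot\phi_t+(\La\otimes\La-vS):\na\phi-f\cdot\phi\big)dxdt\\
&=\ioo v\chi'(v)\Big(\frac12(\tr G)\La+S\na v\Big)\cdot\phi\,dxdt.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{conv}, the first identity in \eqref{kin} passes to the limit $N\to\infty$. Since $\div\La=\tr G+u\cdot\na v$, it gives
\begin{equation}\label{vt}
v_t=\tfrac12\tr G-\div\La\in L^2(Q_T),\qquad v_t+u\cdot\na v=-\tfrac12\tr G.
\end{equation}
Thus $g=\chi(v)$ is bounded and belongs to $C([0,T];L^2)$, with $g(0)=\chi(v_0)$, $g_t\in L^2(Q_T)$ and, by (i), $\na g\in L^{10/3}(Q_T)$. Extend $g$ evenly to $t<0$, and let $g_\varepsilon$ be its mollification in $(x,t)$. Along a sequence $\varepsilon\to0$, we have $g_\varepsilon\to g$ boundedly and a.e., both in $Q_T$ and at $t=0$. The derivatives $\partial_tg_\varepsilon$ and $\na g_\varepsilon$ converge in $L^2(Q_T)$ and $L^{10/3}(Q_T)$. On the other hand,
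\[
m_0\in L^1,\qquad f\in L^1(Q_T),\qquad m\in L^2(Q_T),\qquad\La\otimes\La-vS\in L^{3/2}(Q_T),
\]
and $\frac23+\frac3{10}<1$. We may therefore insert $g_\varepsilon\phi$ in \eqref{weak} and let $\varepsilon\to0$. By \eqref{vt}, the terms in which a derivative falls on $g$ add up to
\[
\chi'(v)\big((v_t+u\cdot\na v)m-vS\na v\big)\cdot\phi=-v\chi'(v)\Big(\frac12(\tr G)\La+S\na v\Big)\cdot\phi.
\]
This is \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $(\rho_n,u_n)$ be the solution constructed in Section 4 for $r_0=r_1=1/n$ and the initial data $\big((v_0+1/n)^2,m_0\big)$. The corresponding numbers $K$ are bounded, because $-\frac1n\log(v_0+1/n)\le\frac1n\log n$. Hence \eqref{e1}--\eqref{e3} give the bounds \eqref{bds}. By \eqref{e1} and H\"older's inequality,
\begin{equation}\label{damp}
\|f_n-\na\rho_n^\ga\|_{L^1(Q_T)}\le\frac1n\ioo\big(|u_n|+\rho_n|u_n|^3\big)dxdt=O(n^{-1/4}).
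\end{equation}
The identities \eqref{kin} and \eqref{modes} hold by \eqref{vt}, \eqref{vG} and \eqref{weak}. Lemma \ref{comp} and a diagonal argument in $T$ thus yield a limit $(v,\La,G)$. We put $u=\La/v$ where $v>0$, and $u=0$ elsewhere. Then $\sqrt\rho u=\La$, and \eqref{reg}$_1$ and \eqref{mass} hold.

Fix a smooth function $\zeta:\mathbb R\to[0,1]$ with $\zeta=0$ on $(-\infty,-2]$ and $\zeta=1$ on $[-1,\infty)$. For $\delta>0$, define
\[
\chi_\delta(s)=\zeta(\delta\log s),\qquad\chi_\delta(0)=0.
\]
This function vanishes near $s=0$ and satisfies $|s\chi_\delta'(s)|\le\delta\|\zeta'\|_{L^\infty}$. Apply Lemma \ref{cut} to $(\rho_n,u_n)$ and $\chi_\delta$. Since $G_n$, $\La_n$, $S_n$ and $\na v_n$ are bounded in $L^2(Q_T)$, the right-hand side of \eqref{loc} is at most $C_1\delta$ in absolute value, with $C_1$ independent of $n$ and $\delta$.

Now let $n\to\infty$ with $\delta$ fixed. The function $s^{-2}\chi_\delta(s)$ is bounded and continuous on $[0,\infty)$, so \eqref{strong} implies
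\[
\chi_\delta(v_n)\La_n\otimes\La_n=\frac{\chi_\delta(v_n)}{v_n^2}\,m_n\otimes m_n\longrightarrow\chi_\delta(v)\La\otimes\La\quad\text{in }L^1(Q_T).
\]
Moreover, $\chi_\delta(v_0+1/n)\to\chi_\delta(v_0)$ uniformly, and $\chi_\delta(v_n)\to\chi_\delta(v)$ in $L^p(Q_T)$ for every $p<\infty$. The other terms on the left of \eqref{loc} therefore converge by \eqref{strong}, \eqref{wk} and \eqref{damp}. We arrive at
\[
\Big|\int\chi_\delta(v_0)m_0\cdot\phi(x,0)dx+\ioo\chi_\delta(v)\big(m\cdot\phi_t+(\La\otimes\La-vS):\na\phi-\na\rho^\ga\cdot\phi\big)dxdt\Big|\le C_1\delta.
\]

Finally, let $\delta\to0$. Then $\chi_\delta(s)\to1$ for every $s>0$. The functions $m$, $\La$, $vS$ and $\na\rho^\ga=2v^\ga\na v^\ga$ vanish a.e. on $\{v=0\}$, and $m_0$ vanishes a.e. on $\{v_0=0\}$. By dominated convergence, \eqref{weak} holds with $f=\na\rho^\ga$. Substituting $vG=\na m-2\La\otimes\na v$ from \eqref{vG} and $vH=\na^2\rho-4\na v\otimes\na v$ from \eqref{bohm}, and integrating by parts, we obtain \eqref{mom2}.
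\end{proof}

\end{document}
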